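# Stochastic Homogenization of Fully Nonlinear Elliptic Equations on Nilpotent Groups and its Speed of Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study fully nonlinear, uniformly elliptic difference equations with random coefficients on the Cayley graph of an infinite finitely generated nilpotent group. No convexity is assumed. For stationary ergodic coefficients, the rescaled solutions of the Dirichlet problem converge almost surely to the solution of a deterministic subelliptic equation on the asymptotic cone. Under a finite range of dependence, the error decays as a power of the scale, outside an event of stretched exponentially small probability. These results are counterparts, for nilpotent groups of any class, of the Euclidean theorems of Caffarelli–Souganidis–Wang and Armstrong–Smart. The proofs use an entropy bound for Green functions and an obstacle problem whose obstacle is built from the solutions at the previous scale.

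**Keywords:** stochastic homogenization, nilpotent groups, Cayley graphs, Carnot groups, Isaacs equations, obstacle problem, speed of convergence.

## 1. Introduction

### 1.1 Background and Motivation

The value of a stochastic game in a random medium solves a fully nonlinear elliptic equation with random coefficients. Homogenization asks whether, on large scales, this equation may be replaced by a deterministic one.

In Euclidean space the theory is well developed. Linear equations in non-divergence form were treated by Papanicolaou and Varadhan [25] and, on $\mathbb Z^d$, by Lawler [20]. Caffarelli, Souganidis and Wang [7] solved the nonlinear problem by studying the contact set of an obstacle problem (see also [3]). Caffarelli and Souganidis [6] quantified this method and obtained an error $\exp(-c\sqrt{\log R})$ at scale $R$. Armstrong and Smart [2] reached an algebraic error by a different method, based on the Monge–Ampère measure of convex envelopes.

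A nilpotent group converges under rescaling to a Carnot group [24], and the same question can be asked there. First-order problems are understood in several cases. Benjamini and Tessera [4] and Cantrell and Furman [8] treated random metrics. Dirr, Dragoni, Mannucci and Marchi [12] homogenized convex Hamilton–Jacobi equations, and left the sub-Riemannian extension of the methods for second-order equations as a challenge. Second-order problems have been studied in periodic media [23]. To our knowledge, random fully nonlinear equations have not been homogenized even on the Heisenberg group.

The Euclidean proofs rely on the Alexandrov–Bakelman–Pucci and Krylov–Safonov estimates. The convex envelope argument behind these estimates fails when the equation controls only horizontal second derivatives. Harnack inequalities on the Heisenberg group have been obtained under restrictions on the ellipticity ratio [1], and an Aleksandrov estimate for kinetic equations appeared recently [22], but neither covers our setting. The method of [2] depends on convex geometry even more directly.

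We prove both homogenization and an algebraic rate for equations on the Cayley graph of an arbitrary infinite finitely generated nilpotent group.

### 1.2 Basic Description and Main Results

Let $\Gamma$ be an infinite nilpotent group with a finite symmetric generating set $S$. We identify the Mal'cev completion of $\Gamma/\operatorname{tor}\Gamma$ with its Lie algebra $\mathfrak g$ through the exponential map. Fix a splitting $\mathfrak g=V_1\oplus\dots\oplus V_m$ in which $V_i\oplus\dots\oplus V_m$ is the $i$-th term of the lower central series. Write $g_i$ for the $V_i$-component of $g\in\mathfrak g$, and likewise for elements of $\Gamma$. Given a Euclidean norm $|\cdot|$, set
$$\delta_tg=\sum_i t^ig_i,\qquad \|g\|=\max_i|g_i|^{1/i},\qquad Q=\sum_i i\dim V_i .$$
For $x\in\Gamma$, we denote by $x/r$ the point obtained by applying $\delta_{1/r}$ to the image of $x$ in $\mathfrak g$. The asymptotic cone is the Carnot group $G_\infty=(\mathfrak g,*)$, where $g*h=\lim_{r\to\infty}\delta_{1/r}(\delta_rg\cdot\delta_rh)$.

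Fix $\kappa\in(0,1/|S|]$ and consider the balanced probability vectors
$$\mathcal P=\mathcal P_\kappa=\Big\{p\in[\kappa,1]^S:\ \sum_sp(s)=1,\ \sum_sp(s)s_1=0\Big\}.$$
For $z\in\mathbb R^S$, let $M^+(z)$ and $M^-(z)$ be the maximum and minimum of $p\cdot z$ over $\mathcal P$, and let $|z|_*=\max_{p\in\mathcal P}|p\cdot z|$. A function $F:\Gamma\times\mathbb R^S\to\mathbb R$ is *elliptic* if
$$M^-(z-z')\le F(x,z)-F(x,z')\le M^+(z-z')\qquad\text{for all }x,z,z'.$$
We write $\nabla u(x)=(u(xs)-u(x))_{s\in S}$ and $F[u](x)=F(x,\nabla u(x))$.

The operator $F$ is random, with law $\mathbb P$. We use the following conditions.

- **(A₁)** Almost surely, $F$ is elliptic and $|F(x,0)|\le K$ for all $x$.
- **(A₂)** $\mathbb P$ is invariant and ergodic under the translations $F(x,z)\mapsto F(yx,z)$, $y\in\Gamma$.
- **(A₃)** For some $r_*\geq1$, the restrictions of $F$ to subsets of $\Gamma$ at word distance greater than $r_*$ are independent.

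A bounded open set $D\subset\mathfrak g$ is *admissible* if it satisfies the exterior corkscrew condition: there is $c>0$ such that, for all $g\in\partial D$ and $r\le1$, some $h$ with $\|g^{-1}*h\|\le r$ has $\{h':\|h^{-1}*h'\|\le cr\}\cap D=\varnothing$. This holds, for instance, if the complement of $D$ is a union of Carnot–Carathéodory balls of a fixed radius.

Put $D_R=\{x\in\Gamma:x/R\in D\}$ and, for a function $\varphi$ on $\mathfrak g$, put $\varphi_R(x)=R^2\varphi(x/R)$. Given a continuous $\psi:\mathfrak g\to\mathbb R$, let $u_R$ solve
$$F[u_R]=0\ \text{ in }D_R,\qquad u_R=\psi_R\ \text{ outside }D_R. \tag{1.1}$$
Regard $s_1$ and $s_2$ as left-invariant vector fields on $G_\infty$, and define
$$\mathcal D\varphi=\big(\tfrac12s_1^2\varphi+s_2\varphi\big)_{s\in S}.$$

**Theorem 1.1 (Homogenization on Nilpotent Groups).** *Assume (A₁) and (A₂). There is a deterministic elliptic $\bar F:\mathbb R^S\to\mathbb R$ such that, almost surely, for every admissible $D$ and every continuous $\psi$,*
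$$\lim_{R\to\infty}\ \max_{x\in D_R}\big|R^{-2}u_R(x)-u(x/R)\big|=0 .$$
*Here $u\in C(\overline D)$ is the unique viscosity solution of*
$$\bar F(\mathcal Du)=0\ \text{ in }D,\qquad u=\psi\ \text{ on }\partial D. \tag{1.2}$$

**Theorem 1.2 (Algebraic Speed of Convergence).** *Assume (A₁)–(A₃). Let $D$ be admissible and $\psi$ Hölder continuous. For every $b\in(0,Q)$ there are $\gamma,C>0$ such that, for all $R\ge1$,*
$$\mathbb P\Big(\max_{x\in D_R}\big|R^{-2}u_R(x)-u(x/R)\big|>CR^{-\gamma}\Big)\le C\exp(-R^b).$$

This has the form of the estimate in [2], with the growth degree $Q$ in place of the dimension.

### 1.3 Overview

Section 2 collects notation and basic tools; three routine proofs are postponed to the Appendix. Section 3 estimates the occupation times of balanced walks. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 contains examples and final remarks.

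## 2. Preliminaries and Notation

The positive constants $c,C$ may change from line to line. They depend on $\Gamma,S,\kappa$, and also on $K,D,\psi$ in statements about (1.1) or (1.2). We write $B(x,r)=\{y:|x^{-1}y|_S\le r\}$ and $B_r=B(e,r)$. The average of $f$ over $B_r$ is $\langle f\rangle_r$.

### 2.1 Rescaling

By the theorems of Guivarc'h [16] and Pansu [24],
$$1+|x|_S\asymp1+\|x/1\|,\qquad |B_r|/r^Q\ \text{ converges to a positive limit.} \tag{2.1}$$
Thus the balls form a doubling Følner sequence. By Tempelman's ergodic theorem [26], $\langle f\rangle_r\to\mathbb Ef(e)$ almost surely for every bounded stationary ergodic field $f$.

The product $g*_rh=\delta_{1/r}(\delta_rg\cdot\delta_rh)$ is a polynomial in $g$, $h$ and $1/r$, and $(xy)/r=(x/r)*_r(y/r)$. The rescaled translates of a bounded fundamental domain tile $\mathfrak g$. In a bounded region, the tile of $x$ lies within Euclidean distance $C/r$ of $x/r$. With a suitable normalization of Lebesgue measure, it follows that
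$$r^{-Q}\sum_{x\in\Gamma}\varphi(x/r)=\int\varphi+O\big(\|\varphi\|_{C^1}/r\big) \tag{2.2}$$
for $\varphi$ supported in a fixed bounded set.

For $x/r$ in a fixed bounded set, we also have
$$\big|\nabla\varphi_r(x)-\mathcal D\varphi(x/r)\big|_*\le C\|\varphi\|_{C^3}/r, \tag{2.3}$$
with the norm taken on a larger bounded set. To see this, expand $h\mapsto\varphi(g*_rh)$ at $0$ and substitute $h=s_1/r+s_2/r^2+O(r^{-3})$. The term linear in $s_1$ is annihilated by every $p\in\mathcal P$. In the other terms, replacing $*_r$ by $*$ changes the coefficients by $O(1/r)$.

### 2.2 Balanced Walks and the Obstacle Problem

A *balanced walk* is a process $(X_n)$ in $\Gamma$ such that the law of $X_n^{-1}X_{n+1}$, given the past, belongs to $\mathcal P$. Its probability and expectation are denoted by $\mathbf P$ and $\mathbf E$. Let $\tau(x,r)$ be its exit time from $B(x,r)$.

By (2.3), for every $r\ge0$ there is $\beta_r:\Gamma\to[0,1]$, supported in $B_r$, with $\beta_r(e)=1$ and $|\nabla\beta_r|_*\le C(1+r)^{-2}$. For bounded $r$, take the indicator of $e$. Also, $c\le p\cdot\nabla|x_1|^2\le C$ for all $p\in\mathcal P$. Optional stopping with these two functions gives
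$$c(1+r)^2\le\mathbf E\,\tau(x,r)\le C(1+r)^2 . \tag{2.4}$$
The lower bound holds for walks started at $x$, and the upper bound for any starting point.

Let $F$ be elliptic and $u,v:\Gamma\to\mathbb R$. Since $\mathcal P$ is convex, $F[u](x)-F[v](x)=p_x\cdot\nabla(u-v)(x)$ for some $p_x\in\mathcal P$. The Markov chain with these step laws, started at $x$, satisfies
$$(u-v)(x)=\mathbf E(u-v)(X_\tau)-\mathbf E\sum_{n<\tau}\big(F[u]-F[v]\big)(X_n) \tag{2.5}$$
whenever $\tau$ is the exit time from a finite set. This gives the comparison principle. Perron's method, with barriers $\pm(C-C'|x_1|^2)$, then solves Dirichlet problems on finite sets uniquely. We denote by $w^\ell_{y,L}$ the solution of $F[w]=\ell$ in $B(y,L)$ that vanishes outside this ball.

For a finite set $U$, a level $\ell$ and a bounded obstacle $\zeta$, define
$$v_U=\inf\{v:\ v\ge\zeta\text{ on }\Gamma,\ F[v]\le\ell\text{ in }U\}.$$
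The value $F[v](x)$ is continuous in $v$ and nondecreasing in the values of $v$ away from $x$. Hence $v_U=\zeta$ outside $U$, and $F[v_U]\le\ell$ in $U$. Moreover, $v_U$ is nondecreasing in $U$, and
$$F[v_U]=\ell\ \text{ on }\{v_U>\zeta\},\qquad F[v_U]\ge F[\zeta]\ \text{ on }\{v_U=\zeta\}. \tag{2.6}$$

**Lemma 2.1 (Gluing).** *Let $L\ge1$ and $U\subseteq\Gamma$. For each $y\in U$, let $w_y$ vanish outside $B(y,L)$. There is $\zeta:\Gamma\to\mathbb R$ with $|\zeta(x)|\le2\max_{y\in U\cap B(x,L)}\|w_y\|_\infty$ such that, for each $x\in U$, we have $\zeta(x)\le0$ and*
$$M^+\big(\nabla\zeta(x)-\nabla w_y(x)\big)\le CL^{-2}w_y(y)^+\qquad\text{for some }y\in U\cap B(x,L).$$

*Proof.* Take $\zeta(x)=\min_{y\in U}\big(w_y(x)-w_y(y)^+\beta_L(y^{-1}x)\big)$. The terms with $y\notin B(x,L)$ vanish at $x$, which gives the bound on $|\zeta|$. If $x\in U$, the term $y=x$ is nonpositive at $x$, so the minimum is attained at some $y\in B(x,L)$. That term touches $\zeta$ from above at $x$. ∎

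The next three lemmas are proved in the Appendix.

**Lemma 2.2.** *Let $\eta\in(0,1]$, $r\ge1$ and $y\in B(x,r)$. Every balanced walk from $x$ visits $B(y,\eta r)$ before $\tau(x,C_\eta r)$ with probability at least $c_\eta>0$.*

**Lemma 2.3.** *Let $D$ be admissible and let $F$ be elliptic with $|F(\cdot,0)|\le K$. There is a bounded modulus of continuity $\omega$, independent of $F$, such that*
$$\big|R^{-2}u_R(x)-\psi(x/R)\big|\le\omega\big(\operatorname{dist}(x/R,\partial D)+1/R\big),\qquad x\in D_R .$$
*If $\psi$ is Hölder continuous, one may take $\omega(t)=Ct^a$ with $a>0$.*

Here and below, $\operatorname{dist}$ is the Euclidean distance. An upper semicontinuous $u$ is a *subsolution* for $H$ if $H(\mathcal D\varphi(g))\ge0$ whenever $\varphi$ is smooth and $u-\varphi$ has a local maximum at $g\in D$. Supersolutions are defined symmetrically.

**Lemma 2.4.** *Let $H_1,H_2:\mathbb R^S\to\mathbb R$ be elliptic. Let $u$ be a subsolution for $H_1$ and $v$ a supersolution for $H_2$, both bounded and semicontinuous on $\overline D$. There is $C$, depending also on their bounds, with the following property. If $\varepsilon\in(0,1)$ and $H_1\le H_2$ on $\{|z|_*\le C/\varepsilon\}$, then*
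$$\max_{\overline D}(u-v)\le\sup\big\{u(g)-v(h):\ g,h\in\overline D,\ |g-h|+\operatorname{dist}(g,\partial D)\le C\sqrt\varepsilon\big\}.$$

## 3. Preparatory and Intermediate Results

### 3.1 An Entropy Bound for Green Functions

**Proposition 3.1.** *Let $R\ge1$. For a balanced walk started in $B_R$, set*
$$\mu(x)=R^{-2}\,\mathbf E\#\{n<\tau(e,R):X_n=x\}.$$
*Then $\sum_x\mu(x)\log\big(R^Q\mu(x)\big)\le C$.*

We will freeze the coefficients at their averages with respect to $\mu$ itself. This idea is due to De Philippis and Rindler [11], and it was combined with hypoellipticity in [10]. Those works prove absolute continuity of a fixed measure. We need a bound that is uniform down to the lattice scale, and we obtain it by summing entropy increments.

Define $\nu(x)\in\mathbb R^S$ by $\nu(x)(s)=R^{-2}\mathbf E\#\{n<\tau(e,R):X_n=x,\ X_{n+1}=xs\}$. Then $\nu(x)\in\mu(x)\mathcal P$, and $\sum\mu\le C$ by (2.4). Let $\sigma$ be $R^{-2}$ times the sum of the initial and exit distributions. Telescoping along the walk gives, for every $f$,
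$$\Big|\sum_x\nu(x)\cdot\nabla f(x)\Big|\le\sum_x\sigma(x)|f(x)|,\qquad\sum_x\sigma(x)=2R^{-2}. \tag{3.1}$$

Fix a smooth $\chi:\mathfrak g\to[0,1]$ that equals $1$ on $\{\|g\|\le2\}$ and is supported in $\{\|g\|\le3\}$. Let $r_j=\Lambda^j$. Take independent $Y_1,Y_2,\dots$ in $\Gamma$, where $Y_j$ has law $N_j^{-1}\chi(x/r_j)$ with $N_j\asymp r_j^Q$. Put $W_0=e$ and $W_j=Y_j\cdots Y_1$, and let $k_j$ be the law of $W_j$. For $j\ge1$,
$$k_j(x)=N_j^{-1}\,\mathbf E\,\chi\big((x/r_j)*_{r_j}(W_{j-1}/r_j)^{-1}\big).$$
Since $|W_{j-1}|_S\le Cr_{j-1}$, we can fix $\Lambda\ge8$ so that the following hold for $j\geq1$.

- The kernel $k_j$ equals $1/N_j$ on $\{\|x/r_j\|\le1\}$, and this set contains the support of $W_{j-1}$.
- We have $k_j(x)=r_j^{-Q}\chi_j(x/r_j)$, where the $\chi_j$ are bounded in $C^2$ and supported in $\{\|g\|\le4\}$.

Let $\mathcal T$ be the set of functions supported in $\{\|g\|\le1\}$ with $C^1$ norm at most one. For a function $f$ on $\Gamma$, write
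$$f_j(y)=\mathbf Ef(yW_j),\qquad [f]_j(y)=\sup_{\varphi\in\mathcal T}\Big|r_j^{-Q}\sum_w\varphi(w/r_j)f(yw)\Big| .$$
Set $p_j=\nu_j/\mu_j\in\mathcal P$ and
$$o_j(y)=[\mu-\mu_j(y)]_j(y),\qquad a_j(y)=[\nu-p_j(y)\mu]_j(y),$$
$$d_j(y)=\max_{x\in\operatorname{supp}Y_{j-1}}|\mu_{j-2}(yx)-\mu_j(y)|\qquad(j\ge2).$$
These three quantities vanish where $\mu_j$ does. At such points $p_j\in\mathcal P$ is arbitrary, and quotients by $\mu_j$ are otherwise read as zero. The two properties of the kernels give, for $j\ge2$,
$$\mu_{j-1}+d_j\le C\mu_j,\qquad|\mu_{j-1}-\mu_j|\le Co_j . \tag{3.2}$$

Finally, define the entropy increments
$$e_j(y)=\mathbf E\Big[\mu_{j-1}(yY_j)\log\frac{\mu_{j-1}(yY_j)}{\mu_j(y)}\Big]\ge0,$$
$$E_j=\sum_ye_j(y)=\sum\mu_{j-1}\log\mu_{j-1}-\sum\mu_j\log\mu_j .$$
For a random variable $f\ge0$ and any $t>0$, one has $\mathbf E[f\log(f/\mathbf Ef)]\le\mathbf E(f-t)^2/t$. Therefore
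$$e_j\le d_{j+1}^2/\mu_{j+1},\qquad E_j\le C. \tag{3.3}$$

Before proving Proposition 3.1, we establish two lemmas.

**Lemma 3.2.** *For every $J\ge1$,*
$$\sum_{j=1}^J\sum_y\frac{o_j^2}{\mu_j}\le C\sum_{j=1}^JE_j,\qquad\sum_{j=1}^J\sum_y\frac{a_j^2}{\mu_j}\le C.$$

*Proof.* Fix $j$, $y$ and $\varphi\in\mathcal T$, and put $\Phi(w)=\varphi(w/r_j)$. Since $k_j$ is constant on the support of $\Phi$, the expression in the definition of $[f]_j(y)$ is a bounded multiple of $\mathbf E[\Phi(W_j)f(yW_j)]$.

Let $U_i=Y_j\cdots Y_{i+1}$ and $\mathcal F_i=\sigma(Y_j,\dots,Y_{i+1})$. Then $W_j=U_iW_i$, so $|\Phi(W_j)-\Phi(U_i)|\le Cr_i/r_j$.

Write $\mu(yW_j)-\mu_j(y)=\sum_{i=1}^j\Delta_i$ with $\Delta_i=\mu_{i-1}(yU_{i-1})-\mu_i(yU_i)$. Since $\mathbf E[\Delta_i\mid\mathcal F_i]=0$, we may subtract $\Phi(U_i)$ from $\Phi(W_j)$ in the $i$-th term. This gives $o_j(y)\le C\sum_i(r_i/r_j)\mathbf E|\Delta_i|$. By Pinsker's inequality, $\mathbf E[|\Delta_i|\mid\mathcal F_i]\le\sqrt{2\mu_ie_i}\,(yU_i)$. The Cauchy–Schwarz inequality now yields
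$$o_j(y)^2\le C\mu_j(y)\sum_{i\le j}\frac{r_i}{r_j}\,\mathbf E\,e_i(yU_i).$$
Summing over $y$ and $j$ proves the first bound.

Next, put $\Delta_i'=p_{i-1}(yU_{i-1})-p_i(yU_i)$. Then
$$\nu(yW_j)-p_j(y)\mu(yW_j)=\mu(yW_j)\sum_i\Delta_i',\qquad\mathbf E[\mu(yW_j)\Delta'_i\mid\mathcal F_i]=0.$$
The same argument gives
$$a_j(y)^2\le C\mu_j(y)\sum_{i\le j}\frac{r_i}{r_j}\,\mathbf E\big[\mu(yW_j)|\Delta_i'|^2\big].$$
By orthogonality, the last expectation summed over $y$ equals $\sum\mu_{i-1}|p_{i-1}|^2-\sum\mu_i|p_i|^2$. These nonnegative differences telescope to at most $\sum\mu\le C$. ∎

**Lemma 3.3.** *For every $\theta\in(0,1)$ there are $N$ and $C_\theta$ such that, for every $j\ge2$ and at every point,*
$$d_j\le\theta\max_{0\le i\le N}2^{-i}o_{j+i}+C_\theta\big(a_{j+N}+r_j^{-1}\mu_{j+N}+r_j^2\sigma_{j+N}\big).$$

*Proof.* Suppose not. For each $N$, choose $R$, a walk, $j$ and $y$ that violate the inequality with $C_\theta=K_N$. Here $K_N$ grows so fast that $C_N/K_N\to0$ for each of the constants $C_N$ below, which depend only on $N$. Write $d=d_j(y)>0$ and $r=r_j$. By (3.2), $d\le C_N\mu_{j+N}(y)\le C_Nrd/K_N$, so $r\to\infty$.

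Define
$$T_N(\varphi)=d^{-1}r^{-Q}\sum_w\varphi(w/r)\big(\mu(yw)-\mu_j(y)\big).$$
For $i\le N$ we have $o_{j+i}(y)\le2^id/\theta$. By (3.2), $|\mu_{j+i}(y)-\mu_j(y)|\le C2^id/\theta$ as well. Hence
$$|T_N(\varphi\circ\delta_{\Lambda^{-i}})|\le C\theta^{-1}2^i\Lambda^{iQ},\qquad\varphi\in\mathcal T,\quad i\le N. \tag{3.4}$$
Along a subsequence, $T_N$ converges on $C_c^1$ to a distribution $T$ satisfying (3.4) for all $i$. We may also assume that $p^N:=p_{j+N}(y)$ converges to some $p\in\mathcal P$.

Let $\varphi\in C_c^\infty$. For large $N$, it is supported in $\{\|g\|\le\Lambda^N/2\}$ and $\|\varphi\|_{C^3}\le N$. Applying (3.1) to $\varphi_r(y^{-1}\cdot)$ and using (2.3), we find
$$\Big|r^{-Q}\sum_w\nu(yw)\cdot\mathcal D\varphi(w/r)\Big|\le C_N\big(r^2\sigma_{j+N}+r^{-1}\mu_{j+N}\big)(y).$$
Replacing $\nu$ by $p^N\mu$ costs at most $C_Na_{j+N}(y)$. Subtracting the constant $\mu_j(y)$ from $\mu$ costs at most $C_Nr^{-1}\mu_{j+N}(y)$, by (2.2) and $\int\mathcal D\varphi=0$. Thus $T_N(p^N\cdot\mathcal D\varphi)\to0$, and
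$$\sum_sp(s)\big(\tfrac12s_1^2-s_2\big)T=0 .$$

The vectors $s_1$ span $V_1$, which generates the Lie algebra of $G_\infty$. By Hörmander's theorem [17], every distributional solution of this equation is smooth. The closed graph theorem then gives $|XT(0)|\le C_{p,X}\sup_{\varphi\in\mathcal T}|T(\varphi)|$ for every solution $T$ and every $X\in V_1$. Apply this to $h\mapsto T(g*\delta_{\Lambda^i}h)$. For large $i$, (3.4) shows that $\Lambda^i|XT(g)|=O(2^i)$. So $XT=0$ for all $X\in V_1$, and $T$ is constant.

Now choose $x$ attaining the maximum in $d_j(y)$, and write $k_{j-2}(x^{-1}w)-k_j(w)=r^{-Q}\varphi^N(w/r)$. The functions $\varphi^N$ are bounded in $C^2$ and have uniformly bounded supports. We have $|T_N(\varphi^N)|=1$, while $\int\varphi^N\to0$ by (2.2). A subsequential $C^1$ limit $\varphi$ therefore satisfies $\int\varphi=0$ and $|T(\varphi)|=1$. This is impossible for constant $T$. ∎

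*Proof of Proposition 3.1.* We claim that, with $C$ independent of $\theta$,
$$\frac{d_j^2}{\mu_j}\le C\theta\sum_{i=0}^N2^{-i}\frac{o_{j+i}^2}{\mu_{j+i}}+C_\theta'\Big(\frac{a_{j+N}^2}{\mu_{j+N}}+\frac{\mu_{j+N}}{r_j}+r_j^2\sigma_{j+N}\Big). \tag{3.5}$$

Suppose first that $\mu_{j+i}\le2^i\mu_j/\theta$ for all $i\le N$. One of the four terms in Lemma 3.3 is at least $d_j/4$. If it is one of the first two, we square it and use $1/\mu_j\le2^i/(\theta\mu_{j+i})$. If it is one of the last two, we use $d_j^2/\mu_j\le Cd_j$. In both cases (3.5) follows.

Otherwise, let $i\ge1$ be the first index with $\mu_{j+i}>2^i\mu_j/\theta$. Then $\mu_{j+i}>2\mu_{j+i-1}$, so $o_{j+i}\ge c\mu_{j+i}$ by (3.2). Consequently,
$$d_j^2/\mu_j\le C\mu_j\le C\theta2^{-i}\mu_{j+i}\le C\theta2^{-i}o_{j+i}^2/\mu_{j+i},$$
and (3.5) holds again.

Choose $J$ with $r_J\le R<r_{J+1}$, and sum (3.5) over $y$ and $2\le j\le J+1$. Lemma 3.2, (3.1) and (3.3) give
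$$\sum_{j\le J}E_j\le C\theta\sum_{j\le J+N+1}E_j+C_\theta''\le C\theta\sum_{j\le J}E_j+C_\theta''' .$$
Taking $\theta$ small shows that $\sum_{j\le J}E_j\le C$. Since $\mu_J\le CR^{-Q}$, we conclude that
$$\sum\mu\log(R^Q\mu)=\sum_{j\le J}E_j+\sum\mu_J\log(R^Q\mu_J)\le C.\qquad∎$$

### 3.2 Occupation Times

For a given balanced walk, put $O(A,R)=\mathbf E\#\{n<\tau(e,R):X_n\in A\}$. Covering arguments in the manner of Krylov–Safonov [19] and Fabes–Stroock [15] turn the entropy bound into power bounds.

**Proposition 3.4.** *There are $\alpha\in(0,1]$ and $C_1\ge1$ such that, for $R\ge1$, $A\subseteq B_R$ and every balanced walk started in $B_R$,*
$$O(A,R)\le CR^2\big(|A|/R^Q\big)^\alpha,\qquad O(A,C_1R)\ge cR^2\big(|A|/R^Q\big)^{1/\alpha}.$$

*Proof.* We may assume $A\neq\varnothing$. Sum the inequality $ab\le a\log a+e^b$ over $B_R$, with $a=R^Q\mu$ and $b=\log(|B_R|/|A|)\mathbf 1_A$. By Proposition 3.1, $\mu(A)\log(|B_R|/|A|)\le C$. Together with (2.4), this provides $\epsilon_0\in(0,1)$ with the following property.

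$(\ast)$ If a set has density at most $\epsilon_0$ in $B(x,r)$, then the expected time that a walk from $x$ spends in it before $\tau(x,r)$ is at most $\frac12\mathbf E\tau(x,r)$.

*Upper bound.* For a finite set $A$ and $x\in A$, let $r(x)\ge1$ be the least integer such that $A$ has density at most $\epsilon_0$ in $B(x,r(x))$. Put $A'=\bigcup_{x\in A}B(x,r(x))$. By minimality and doubling, the density of $A$ in each of these balls is at least $c$. Hence $r(x)\le C|A|^{1/Q}$, and Vitali's lemma gives $|A'|\le C_2|A|$ for some $C_2\ge2$.

Whenever the walk visits a point $x\in A$, run it until it leaves $B(x,r(x))$, and then wait for its next visit to $A$. Applying $(\ast)$ to these excursions gives
$$O(A,R)\le\tfrac12\,O\big(A',R+C|A|^{1/Q}\big).$$
Iterate this $k$ times, where $k$ is maximal with $C_2^k|A|\le|B_R|$. The increments of the radius sum to at most $CR$. Thus $O(A,R)\le C2^{-k}R^2$, as required.

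*Lower bound.* Now let $r(x)\ge1$ be the least integer such that $\Gamma\setminus A$ has density greater than $\epsilon_1$ in $B(x,r(x))$, where $\epsilon_1$ is a small multiple of $\epsilon_0$. Define $A'$ as before. Again $r(x)\le C|A|^{1/Q}$, and Vitali's lemma now gives $|A'|\ge(1+c)|A|$.

Put $r'=\lfloor(r(x)-1)/2\rfloor$. By Lemma 2.2, a walk in $B(x,r(x))$ enters $B(x,r')$ before $\tau(x,Cr(x))$ with probability at least $c$. The ball of radius $r'$ around the entrance point lies in $B(x,r(x)-1)$, so $\Gamma\setminus A$ has density at most $\epsilon_0$ in it. By $(\ast)$, the walk spends expected time at least $cr(x)^2$ in $A$ before $\tau(x,Cr(x))$. Decomposing into excursions and using (2.4), we get
$$O(A',R)\le C_3\,O\big(A,R+C\max_xr(x)\big). \tag{3.6}$$

Let $A_0=A$ and $A_{i+1}=A_i'$, and let $\varrho_i$ be the largest radius used at step $i$. Let $k$ be the first index with $\varrho_k\ge\eta R$, where $\eta$ is a small constant. If $l<k$ and $A_l\subseteq B_{2R}$, then
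$$\sum_{i\le l}\varrho_i\le\sum_{i\le l}\min\big\{\eta R,\ CR(1+c)^{(i-l)/Q}\big\}\le R,$$
so $A_{l+1}\subseteq B_{2R}$. By induction, $k$ is finite, $(1+c)^k|A|\le|B_{2R}|$, and $\sum_{i\le k}\varrho_i\le CR$.

The set $A_{k+1}$ contains a ball of radius $\eta R$ centred in $B_{2R}$. So $O(A_{k+1},CR)\ge cR^2$, by Lemma 2.2 and (2.4). Iterating (3.6) yields $O(A,C_1R)\ge cC_3^{-k}R^2$. ∎

From now on, $\alpha$ and $C_1$ are chosen to work for $\mathcal P_{\kappa/2}$, and hence for $\mathcal P$. We set $q=\max\{Q,2/\alpha\}$. Part (c) below follows the argument of Evans [13] and Lin [21].

**Corollary 3.5.** *Let $r\ge1$.*

*(a) For $f\ge0$ and every balanced walk,*
$$\mathbf E\sum_{n<\tau(e,r)}f(X_n)\le Cr^2\langle f^q\rangle_r^{1/q}.$$

*(b) Suppose that $|A\cap B(x,r)|\ge\rho r^Q$ for every $x\in U$. Then every balanced walk hits $A\cup U^c$ in expected time at most $C\rho^{-1/\alpha}r^2$.*

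*(c) Suppose that $M^-(\nabla w)\le0$ in $B(x,C_1r)$ and $|w|\le\lambda r^2$ on $B(x,C_1r+1)$. Then, for $t>0$,*
$$|\{y\in B(x,r):|\nabla w(y)|_*>t\}|\le C(\lambda/t)^\alpha r^Q.$$

*Proof.* For (a), apply the upper bound to the level sets of $f$, use Chebyshev's inequality and integrate.

For (b), the lower bound and (2.4) show that a walk from $x\in U$ hits $A$ before $\tau(x,C_1r)$ with probability at least $c\rho^{1/\alpha}$. Each such attempt takes expected time at most $Cr^2$.

For (c), choose at each point $p,p'\in\mathcal P$ with $p\cdot\nabla w\le0$ and $|p'\cdot\nabla w|=|\nabla w|_*$. Both $p'$ and $p+\frac\kappa2(p-p')$ belong to $\mathcal P_{\kappa/2}$. One of them has scalar product at most $-\frac\kappa2|\nabla w|_*$ with $\nabla w$. The walk from $x$ that uses these step laws satisfies $\mathbf E\sum_{n<\tau(x,C_1r)}|\nabla w(X_n)|_*\le C\lambda r^2$. Now apply the lower bound to the set in (c). ∎

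## 4. The Homogenized Limit

### 4.1 Construction of the Effective Operator

We use the obstacle method of [7, 3].

**Proposition 4.1.** *Assume (A₁) and (A₂). There is a deterministic elliptic $\bar F$ with $|\bar F(0)|\le K$ such that, almost surely and for every $z$, the solution of*
$$F(x,z+\nabla w)=\bar F(z)\ \text{ in }B_R,\qquad w=0\ \text{ outside }B_R \tag{4.1}$$
*satisfies $\|w\|_\infty=o(R^2)$.*

*Proof.* First take $z=0$, and consider the obstacle problem with obstacle $0$ and level $\ell$. The stationary sets $Z_k=\{x:v_{B(x,k)}(x)=0\}$ decrease to a set $Z$. The probability $\rho(\ell)=\mathbb P(e\in Z)$ is nondecreasing in $\ell$. It equals $1$ for $\ell\ge K$, and it vanishes for $\ell<-K$ by (2.6). Set
$$\bar F(0)=\inf\{\ell:\rho(\ell)>0\},$$
and write $v=v_{B_R}$.

Let $\ell<\bar F(0)$. For every $k$, the contact set $\{v=0\}\cap B_R$ lies in $Z_k\cup(B_R\setminus B_{R-k})$. By the ergodic theorem and (2.1), its density in $B_R$ tends to zero. Then (2.5), (2.6) and Proposition 3.4 give $v-w^\ell_{e,R}\le o(R^2)$. Since $v\ge0$, we obtain $w^\ell_{e,R}\ge-o(R^2)$.

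Let $\ell>\bar F(0)$, put $\rho=\rho(\ell)>0$, and fix $\eta\in(0,1)$. Call $x$ *bad* if $Z$ has density less than $\rho/2$ in $B(x,k)$. The probability of being bad tends to zero as $k\to\infty$. Fix $k$ so large that, almost surely for large $R$, the ball $B_{2R}$ contains fewer than $\frac12|B_{\eta R}|$ bad points. Double counting gives
$$|Z\cap B(y,\eta R+k)|\ge\tfrac\rho4|B_{\eta R}|\qquad\text{for all }y\in B_R.$$
The function $v$ vanishes on $Z\cup B_R^c$. Apply (2.5) to $v$ and $0$, stopping on $\{v=0\}$. Corollary 3.5(b) yields
$$w^\ell_{e,R}\le v\le C_\rho(K+|\ell|)\eta^2R^2.$$
As $\eta$ is arbitrary, $w^\ell_{e,R}\le o(R^2)$.

By (2.4) and (2.5), $|w^\ell_{e,R}-w^{\ell'}_{e,R}|\le C|\ell-\ell'|R^2$. Letting $\ell\to\bar F(0)$ from both sides, along rationals, proves the assertion for $z=0$.

Define $\bar F(z)$ by applying this construction to $F(x,z+\cdot)$. Since $F(x,z+\cdot)\le F(x,z'+\cdot)+M^+(z-z')$, the definition gives $\bar F(z)\le\bar F(z')+M^+(z-z')$. So $\bar F$ is elliptic. Finally, $R^{-2}w$ is uniformly Lipschitz in $z$, so it suffices to consider countably many $z$. ∎

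### 4.2 Proof of the First Theorem

*Proof of Theorem 1.1.* Work on the event of Proposition 4.1. For $g\in\overline D$, let $u^*(g)$ and $u_*(g)$ be the upper and lower limits of $R^{-2}u_R(x)$ as $R\to\infty$ and $x/R\to g$ with $x\in D_R$. By Lemma 2.3, they are bounded and equal to $\psi$ on $\partial D$.

We show that $u^*$ is a subsolution by the perturbed test function method [14]. Suppose that $u^*-\varphi$ has a local maximum, equal to $0$, at $g\in D$. Put $z=\mathcal D\varphi(g)$ and assume that $\bar F(z)=-2a<0$. Along a sequence $R\to\infty$, choose $x_R$ with $x_R/R\to g$ and $R^{-2}u_R(x_R)\to u^*(g)$. Let $w$ solve (4.1) in a ball $B_{CR}\supseteq D_R$.

For small fixed $\eta$ and large $R$, (2.3) gives $F[\varphi_R+w]\le-a$ in $B(x_R,\eta R)$. Moreover, $u_R-\varphi_R-w\le o(R^2)$ on $B(x_R,\eta R+1)$. By (2.4) and (2.5),
$$(u_R-\varphi_R-w)(x_R)\le o(R^2)-ca\eta^2R^2 .$$
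The left side is $o(R^2)$, a contradiction.

In the same way, $u_*$ is a supersolution. Letting $\varepsilon\to0$ in Lemma 2.4 gives $u^*\le u_*$, and also uniqueness for (1.2). Hence $u^*=u_*=u$, which is the asserted uniform convergence. ∎

## 5. Speed of Convergence

### 5.1 Contraction Between Scales

Assume (A₁)–(A₃). Until Proposition 5.3, we also assume that $|F(\cdot,0)|\le1$ and $\bar F(0)=0$. We begin with a criterion on finite balls.

**Lemma 5.1.** *For every $\ell<0$ and $R\ge1$,*
$$|\ell|\le CR^{-2}\Big\|\max_{y\in B_R}w^\ell_{y,R}(y)^+\Big\|_{L^q(\mathbb P)}.$$

*Proof.* Glue the functions $w^\ell_{y,R}$, $y\in\Gamma$, by Lemma 2.1. This gives a bounded $\zeta$ with $F[\zeta]\le\ell+Cf$, where $f(x)=R^{-2}\max_{y\in B(x,R)}w^\ell_{y,R}(y)^+$. By (2.4), (2.5) and Corollary 3.5(a), as $r\to\infty$,
$$w^0_{e,r}(e)\le O(1)-c|\ell|r^2+Cr^2\langle f^q\rangle_r^{1/q}.$$
The left side is $o(r^2)$ by Proposition 4.1. The ergodic theorem completes the proof. ∎

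We measure the error at scale $L$ by
$$\xi_L(x)=L^{-2}\max_{y\in B(x,L)}\|w^0_{y,L}\|_\infty\le C,\qquad\varepsilon_L=\|\xi_L(e)\|_{L^{2q}(\mathbb P)} .$$
Applying Lemma 2.1 to $w^0_{y,L}$ and to $-w^0_{y,L}$ produces stationary fields $\zeta^-\le0\le\zeta^+$ with
$$F[\zeta^-]\le C\xi_L,\qquad F[\zeta^+]\ge-C\xi_L,\qquad|\zeta^\pm|\le2L^2\xi_L . \tag{5.1}$$
The values $\xi_L(x)$ and $\zeta^\pm(x)$ depend only on the restriction of $F$ to $B(x,2L)$.

We will use $\zeta^+$ as the obstacle. With the obstacle $0$, as in [6], the equation fails at a contact point by an amount of order one. With $\zeta^+$, it fails by an amount of order $\varepsilon_L$. All the estimates are then proportional to $\varepsilon_L$, and a fixed ratio of scales is enough to halve the error.

**Proposition 5.2.** *There is an integer $n_0\ge2$, depending only on $\Gamma,S,\kappa$, such that $\varepsilon_{n_0L}\le\varepsilon_L/2$ for all $L\ge r_*$.*

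*Proof.* Write $\xi=\xi_L$ and $\varepsilon=\varepsilon_L$. If $\varepsilon=0$, then $F(\cdot,0)=0$ and there is nothing to prove. For $t\ge1$, put $\xi^>=\xi\mathbf 1_{\{\xi>t\varepsilon\}}$. For $R=nL$ with $n\ge1$, we claim that
$$\Big\|\max_{B_{3R}}\xi\Big\|_{2q}\le Cn^{1/2}\varepsilon,\qquad\Big\|\langle(\xi^>)^q\rangle_{2R}^{1/q}\Big\|_{2q}\le C\varepsilon\big(t^{-1}+n^{-Q/2q}\big). \tag{5.2}$$
For the first bound, note that $\xi\ge\max_{B_{3R}}\xi$ on some ball of radius $L$ contained in $B_{5R}$. So the $2q$-th moment of the maximum is at most $Cn^Q\varepsilon^{2q}$, and $q\ge Q$. For the second, note that $\mathbb E(\xi^>)^q\le(\varepsilon/t)^q$. Values of $\xi$ at distance greater than $5L$ are independent, so the variance of $\langle(\xi^>)^q\rangle_{2R}$ is at most $Cn^{-Q}\varepsilon^{2q}$.

Fix $\theta\in(0,1)$, and consider the obstacle problem with obstacle $\zeta^+$ and level $\ell=-\theta\varepsilon$. Let
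$$Z_k=\{x:v_{B(x,kL)}(x)=\zeta^+(x)\},\qquad\rho_k=\mathbb P(e\in Z_k).$$
The sets $Z_k$ decrease with $k$. The event $\{x\in Z_k\}$ depends only on $F$ in $B(x,(k+3)L)$.

*Step 1. For every $\rho>0$, there is $k_*$, depending only on $\theta,\rho,\Gamma,S,\kappa$, such that $\rho_{k_*}\le\rho$.*

Take $\eta\in(0,1)$ and integers $M\ge1/\eta$ and $I\ge1$, to be chosen below. Set $k_*=(2M)^I$ and suppose that $\rho_{k_*}>\rho$. For some $k=(2M)^i$ with $i<I$, we have $\rho_k-\rho_{2Mk}\le1/I$. Put $R=MkL$.

Cover $B_{2R}$ by at most $C\eta^{-Q}$ balls of radius $\eta R$. Let $\mathcal G$ be the event that $Z_{2Mk}$ has density at least $\rho/4$ in each of them. Chebyshev's inequality for $Z_k$ and Markov's inequality for $Z_k\setminus Z_{2Mk}$ give
$$\mathbb P(\mathcal G^c)\le C\eta^{-Q}\big(\rho^{-2}(\eta M)^{-Q}+(\rho I)^{-1}\big).$$

Let $y\in B_R$ and $v=v_{B(y,R)}$. By monotonicity in the domain, $v=\zeta^+$ on $Z_{2Mk}\cup B(y,R)^c$. Apply (2.5) to $v$ and $\zeta^-$, with $\tau$ the hitting time of $\{v=\zeta^+\}$. We always have $\mathbf E\tau\le CR^2$, and on $\mathcal G$ Corollary 3.5(b) gives $\mathbf E\tau\le C_\rho\eta^2R^2$. By (2.6), (5.1) and Corollary 3.5(a),
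$$w^\ell_{y,R}(y)\le(v-\zeta^-)(y)\le4L^2\max_{B_{3R}}\xi+Ct\varepsilon\,\mathbf E\tau+CR^2\langle(\xi^>)^q\rangle_{2R}^{1/q}.$$
Lemma 5.1 and (5.2) now imply
$$\theta\le C\Big(M^{-3/2}+t\,C_\rho\eta^2+t\,\mathbb P(\mathcal G^c)^{1/q}+t^{-1}+M^{-Q/2q}\Big).$$
Choose $t$ large, then $\eta$ small, and then $M$ and $I$ large. The right side becomes smaller than $\theta$, a contradiction.

*Step 2. The contraction.*

Let $R=nL$ with $n\ge k_*$, and let $y\in B_R$ and $v=v_{B(y,R)}\ge0$. The contact set of $v$ in $B(y,R)$ is contained in
$$Z_{k_*}\cup\big(B(y,R)\setminus B(y,R-k_*L)\big).$$
By (2.1), the annulus has cardinality $o(1)R^Q$ as $n\to\infty$, uniformly in $L$. In $B(y,R)$, we have $-F[v]\le C\xi$ on the contact set and $-F[v]=\theta\varepsilon$ elsewhere. So (2.5) and Corollary 3.5(a) give, in $B(y,R)$,
$$-w^0_{y,R}\le v-w^0_{y,R}\le2L^2\max_{B_{3R}}\xi+CR^2\Big(\theta\varepsilon+t\varepsilon\big(\langle\mathbf 1_{Z_{k_*}}\rangle_{2R}+o(1)\big)^{1/q}+\langle(\xi^>)^q\rangle_{2R}^{1/q}\Big).$$
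Here $t\geq1$ is again arbitrary, and the right side does not depend on $y$. By (5.2) and Step 1, its $L^{2q}(\mathbb P)$ norm is at most
$$CR^2\varepsilon\Big(n^{-3/2}+\theta+t(\rho+o(1))^{1/2q}+t^{-1}+n^{-Q/2q}\Big).$$
Choose $\theta$ small and $t$ large, and then $\rho$ small. This fixes $k_*$. For all sufficiently large $n$, the bound is at most $R^2\varepsilon/4$.

The same argument for the operator $-F(x,-z)$ bounds the positive parts of the functions $w^0_{y,R}$. Adding the two bounds gives $\varepsilon_R\le\varepsilon/2$. ∎

We now drop the normalization of $F$. From here on, constants may also depend on $r_*$ and $b$.

**Proposition 5.3.** *For every $b\in(0,Q)$ there are $\gamma_1,C>0$ such that, for all $z$ and $R\ge1$, the solution $w$ of (4.1) satisfies*
$$\mathbb P\big(\|w\|_\infty>C(K+|z|_*)R^{2-\gamma_1}\big)\le C\exp(-R^b).$$

*Proof.* Put $K'=2(K+|z|_*)$ and replace $F$ by $\big(F(x,z+K'\,\cdot)-\bar F(z)\big)/K'$. This reduces the statement to the normalized case. By Proposition 5.2, $\varepsilon_L\le CL^{-c}$ for $L=n_0^ir_*$.

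Choose such an $L\asymp R^\theta$, where $\theta>0$ satisfies $Q(1-\theta)-2\theta>b$. Comparing $w$ with $\zeta^\pm$ through (2.5), (5.1) and Corollary 3.5(a) gives
$$\|w\|_\infty\le CL^2+CR^2\langle\xi_L^q\rangle_R^{1/q}.$$
Partition $B_R$ into at most $CL^Q$ classes whose points are more than $5L$ apart. In each class, the bounded variables $\xi_L^q(x)$ are independent. Hoeffding's lemma within the classes and Hölder's inequality across them yield
$$\mathbb P\big(\langle\xi_L^q\rangle_R>\varepsilon_L^q+R^{-\theta}\big)\le\exp\big(-cR^{-2\theta}(R/L)^Q\big)\le C\exp(-R^b).\qquad∎$$

### 5.2 Smooth Approximation of the Limit

The solution of (1.2) need not be smooth. We replace it by a smooth function that is almost a supersolution in $L^q$. The truncation of the operator follows Krylov [18]. The use of second-derivative estimates for differences of translates follows Caffarelli and Souganidis [5].

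**Proposition 5.4.** *Let $u$ solve (1.2) with Hölder continuous $\psi$. There are $\delta,c>0$ with the following property. For all small $t>0$, there is a smooth $\Phi$, with $C^3$ norm $O(t^{-3})$ on bounded sets, such that*
$$\sup_D|\Phi-u|\le Ct^c,\qquad\int_{D^t}\big(\bar F(\mathcal D\Phi)^+\big)^q\le Ct^c,$$
*where $D^t=\{g\in D:\operatorname{dist}(g,\partial D)>t^\delta\}$.*

*Proof.* Let $\lambda=t^{-\delta}$ and $H(z)=\max\{\bar F(z),M^+(z)-\lambda\}$. This operator is elliptic, $|H(0)|\le K$, and $H=\bar F$ on $\{|z|_*\le(\lambda-K)/2\}$. Let $v^R$ solve (1.1) with $H$ in place of $F$.

An operator that does not depend on $x$ is its own effective operator. So Theorem 1.1 shows that $R^{-2}v^R$ converges to a solution $v$ of $H(\mathcal Dv)=0$, which we extend by $\psi$ outside $D$. Both $u$ and $v$ inherit the boundary estimate of Lemma 2.3, uniformly in $\lambda$. Applying Lemma 2.4 in both directions with $\varepsilon=C/\lambda$ gives $|u-v|\le C\lambda^{-c}$.

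Let $\vartheta_t\ge0$ be a standard Euclidean mollifier supported in $\{|h|\le t\}$, and set
$$\Phi(g)=\int\vartheta_t(h)\,v(h*g)\,dh .$$
Its $C^3$ norm is $O(t^{-3})$ on bounded sets. We estimate $\Phi$ through $v^R$, letting $R\to\infty$ with $t$ fixed.

For $y\in\Gamma$ with $|y/R|\le t$, put $w_y(x)=v^R(yx)-v^R(x)$ and $U_y=\{x\in D_R:yx\in D_R\}$. Both $v^R$ and $v^R(y\,\cdot)$ solve $H[\cdot]=0$ in $U_y$, so $M^-(\nabla w_y)\le0$ there. If $x\notin U_y$ and $x/R$ is bounded, then each of $x/R$ and $yx/R$ is outside $D$ or within $Ct$ of $\partial D$. Lemma 2.3 then gives $|w_y(x)|\le Ct^aR^2$, with $a\in(0,1]$ independent of $\delta$. By (2.5), this bound also holds in $U_y$. In particular $|\Phi-v|\le Ct^a$ on $D$, which proves the first estimate.

Let $V=\{x:x/R\in D^t\}$ and take $\delta\le a/8$. Cover $V$ by at most $Ct^{-\delta Q}$ balls of radius $ct^\delta R$ whose $C_1$-fold enlargements lie in every $U_y$. Corollary 3.5(c) gives
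$$|\{x\in V:|\nabla w_y(x)|_*>t^{a/2}\}|\le C\eta^4R^Q,\qquad\text{where }\eta=t^{a\alpha/16}.$$
Since $M^-(\nabla v^R)\le K$ in $D_R$, the same corollary applies to $v^R-C|x_1|^2$. It gives
$$|\{x\in V:|\nabla v^R(x)|_*>1/\eta\}|\le C(\eta t^{-2\delta})^\alpha R^Q.$$

Let $\pi$ be the probability on $\Gamma$ proportional to $\vartheta_t(y/R)$, and set
$$z(x)=\sum_y\pi(y)\nabla v^R(yx),\qquad\theta(x)=\pi\{y:|\nabla w_y(x)|_*>t^{a/2}\}.$$
By Markov's inequality, $\theta(x)\le\eta^2$ and $|\nabla v^R(x)|_*\le1/\eta$ for all $x\in V$ outside an exceptional set of cardinality at most $C\big(\eta^2+(\eta t^{-2\delta})^\alpha\big)R^Q$.

In $D_R$ we have $\bar F(\nabla v^R)\le0$ and $M^+(\nabla v^R)\le\lambda$. Since $M^+$ is convex, $\bar F(z(x))\le K+\lambda$ throughout $V$. Outside the exceptional set,
$$\bar F(z(x))\le\bar F(\nabla v^R(x))+\sum_y\pi(y)M^+(\nabla w_y(x))\le t^{a/2}+\eta^2(\lambda+1/\eta).$$
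The exponent in $\eta$ does not depend on $\delta$. Hence, for small enough $\delta$,
$$R^{-Q}\sum_{x\in V}\big(\bar F(z(x))^+\big)^q\le Ct^c. \tag{5.3}$$

Finally, $\sum_y\pi(y)v^R(yx)=R^2\Phi^R(x/R)$, where
$$\Phi^R(g)=\frac{\sum_{y}\vartheta_t\big((y/R)*_Rg^{-1}\big)R^{-2}v^R(y)}{\sum_y\vartheta_t(y/R)} .$$
By convergence of Riemann sums, $\Phi^R\to\Phi$ locally in $C^3$. So (2.3) shows that $|z(x)-\mathcal D\Phi(x/R)|_*\to0$ uniformly on $V$. Letting $R\to\infty$ in (5.3) completes the proof. ∎

### 5.3 Proof of the Second Theorem

*Proof of Theorem 1.2.* We may assume that $R$ is large. Choose $b'\in(b,Q)$ and $\theta\in(0,1)$ with $(1-\theta)b'>b$. Put $L=R^{1-\theta}$, and let $\gamma_1$ be given by Proposition 5.3 for $b'$. Let $t$ be a negative power of $R$, with exponent so small that $t^{-3}(L^{-\gamma_1}+L/R)\le t$. Take $\Phi$ from Proposition 5.4 and set
$$U=\{x\in D_R:\operatorname{dist}(x/R,\partial D)>2t^\delta\}.$$

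For $y\in U$, let $z_y=\mathcal D\Phi(y/R)$. Let $w_y$ solve $F(x,z_y+\nabla w_y)=\bar F(z_y)$ in $B(y,L)$ and vanish outside this ball. The vectors $z_y$ are deterministic and $|z_y|_*\le Ct^{-3}$. By Proposition 5.3 and stationarity, $\|w_y\|_\infty\le CtL^2$ for all $y\in U$, except on an event of probability at most
$$CR^Q\exp(-L^{b'})\le C\exp(-R^b).$$

Outside that event, glue the functions $w_y$ by Lemma 2.1 into a function $\zeta$ with $|\zeta|\le CtL^2$. For $x\in U$ and the point $y$ provided by that lemma, (2.3) gives
$$F[\Phi_R+\zeta](x)\le\bar F(z_y)+M^+\big(\nabla\Phi_R(x)-z_y\big)+M^+\big(\nabla\zeta(x)-\nabla w_y(x)\big)\le\bar F\big(\mathcal D\Phi(x/R)\big)+Ct .$$
The function $\bar F(\mathcal D\Phi)$ is $Ct^{-3}$-Lipschitz, and the tiles of the points of $U$ lie in $D^t$. Proposition 5.4 therefore implies
$$R^{-Q}\sum_{x\in U}\big(F[\Phi_R+\zeta](x)^+\big)^q\le Ct^c .$$

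The neighbours of $U$ lie in $D_R$. On $D_R\setminus U$, Lemma 2.3 and Proposition 5.4 give $|u_R-\Phi_R-\zeta|\le Ct^cR^2$. Applying (2.5) in $U$, together with Corollary 3.5(a), we get $u_R-\Phi_R-\zeta\le Ct^cR^2$ throughout $D_R$. Hence
$$R^{-2}u_R(x)-u(x/R)\le Ct^c\qquad\text{for all }x\in D_R .$$
The opposite bound follows by considering $-F(x,-z)$ and $-\psi$. Since $t$ is a negative power of $R$, the theorem is proved. ∎

## 6. Illustrative Examples and Final Remarks

**Example 6.1 (Games on the discrete Heisenberg group).** Let $\Gamma=H_3(\mathbb Z)$ and $S=\{\mathtt a^{\pm1},\mathtt b^{\pm1},\mathtt c^{\pm1}\}$, where $\mathtt c=[\mathtt a,\mathtt b]$. At each site $x$, one player chooses an action $i$ and the other replies with an action $j$, both from finite sets. The first player receives $f^{ij}_x$, and a token moves with step law $p^{ij}_x\in\mathcal P$. With terminal payoff $\psi_R$, the value of the game solves (1.1) for
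$$F(x,z)=\max_i\min_j\big(p^{ij}_x\cdot z+f^{ij}_x\big).$$
If the data are bounded and i.i.d. over the sites, both theorems apply. The entries of $\mathcal Du$ are $\frac12X^2u$, $\frac12Y^2u$ and $\pm Zu$, where $X,Y,Z$ are the usual left-invariant fields. Balance does not restrict $p(\mathtt c)-p(\mathtt c^{-1})$, so the limiting equation may involve the vertical derivative.

**Example 6.2 (Finite difference schemes).** If $F$ is deterministic and independent of $x$, then $\bar F=F$. Theorem 1.2 then gives an algebraic error bound for the monotone scheme (1.1) approximating the possibly nonconvex equation $F(\mathcal Du)=0$. Euclidean results of this kind are in [5, 18].

We have not tried to optimize the exponent $\gamma$, and the compactness argument in Lemma 3.3 makes it non-explicit. Our theorems concern difference equations on Cayley graphs. Differential equations with random coefficients on the Carnot group itself are not treated here.

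## Appendix. Proofs of Lemmas 2.2–2.4

*Proof of Lemma 2.2.* We may take $x=e$. For bounded $r$, the walk follows a geodesic to $y$ with probability at least $\kappa^r$. So assume that $r$ is large.

Write $V(g)v$ for the value at $g$ of the left-invariant field $v\in V_1$. By Chow's theorem, there is a curve $\phi:[0,1]\to G_\infty$ from $0$ to $y/r$ with $\phi'=V(\phi)v$ and $|v(t)|\le C$. Let $N=\lceil\varepsilon r^2\rceil$, and let $v_n$ be the average of $v$ over $[n/N,(n+1)/N]$. Since $S$ is symmetric and the vectors $s_1$ span $V_1$, there is a linear map $b:V_1\to\mathbb R^S$ with $\sum_sb(v)(s)=0$ and $\sum_sb(v)(s)s_1=v$.

Define a law $\mathbf P'$ on paths of length $N$ by adding $(r/N)b(v_n)$ to the conditional law of step $n$. This is possible for large $r$, since $r/N\to0$. While $g_n=X_n/r$ stays bounded,
$$g_{n+1}-g_n=r^{-1}V(g_n)s_1+O(r^{-2}),$$
where $s$ is the step taken. Under $\mathbf P'$, this increment has conditional mean $N^{-1}V(g_n)v_n+O(r^{-2})$ and variance $O(r^{-2})$. By the inequalities of Doob and Gronwall,
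$$\max_{n\le N}|g_n-\phi(n/N)|\le C\sqrt\varepsilon+C/N$$
with $\mathbf P'$-probability at least $1/2$. For small $\varepsilon=\varepsilon(\eta)$ and large $r$, this implies the event in the lemma.

The density $d\mathbf P'/d\mathbf P$ has second moment at most $(1+Cr^2/N^2)^N\le e^{C/\varepsilon}$. By the Cauchy–Schwarz inequality, the event has $\mathbf P$-probability at least $\frac14e^{-C/\varepsilon}$. ∎

*Proof of Lemma 2.3.* On bounded sets, $c|g-h|\le\|g^{-1}*h\|\le C|g-h|^{1/m}$. By Section 2.1, we also have
$$R^{-1}|x^{-1}y|_S+R^{-1/m}\asymp\|(x/R)^{-1}*(y/R)\|+R^{-1/m}.$$
Let $r_0=C(\operatorname{dist}(x/R,\partial D)+1/R)^{1/m}$. For $r_0\le r\le1$, admissibility provides a word ball of radius $crR$ contained in $B(x,CrR)\setminus D_R$. By Lemma 2.2, a walk in $B(x,rR)$ leaves $D_R$ before $\tau(x,CrR)$ with probability at least $c$.

Iterating over geometrically increasing $r$, we see that a walk from $x$ leaves $B(x,\sqrt{r_0}R)$ before $D_R$ with probability at most $Cr_0^c$. By (2.4), its exit time $\tau$ from $D_R$ therefore satisfies
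$$\mathbf E|X_\tau/R-x/R|+R^{-2}\mathbf E\tau\le C\min\{1,r_0^c\}.$$
Finally, (2.5) applied to $u_R$ and $0$ gives
$$|R^{-2}u_R(x)-\psi(x/R)|\le\mathbf E|\psi(X_\tau/R)-\psi(x/R)|+KR^{-2}\mathbf E\tau,$$
and both assertions follow. ∎

*Proof of Lemma 2.4.* We regularize by left translations, as in Wang [27]:
$$u^\varepsilon(g)=\max_{h\in\overline D}\Big(u(h)-\frac{|h*g^{-1}|^2}{\varepsilon}\Big),\qquad v_\varepsilon(g)=\min_{h\in\overline D}\Big(v(h)+\frac{|h*g^{-1}|^2}{\varepsilon}\Big).$$
For $g\in\overline D$, the optimal points satisfy $|h-g|\le C\sqrt\varepsilon$. The functions $u^\varepsilon$ and $-v_\varepsilon$ are Lipschitz and semiconvex in the Euclidean sense, with constants $C/\varepsilon$. Since $\mathcal D$ is left-invariant, $u^\varepsilon$ is a subsolution and $v_\varepsilon$ is a supersolution in $D'=\{g\in D:\operatorname{dist}(g,\partial D)>C\sqrt\varepsilon\}$.

Let $\eta\in(0,1)$, and suppose that $f=u^\varepsilon+\eta|g_1|^2-v_\varepsilon$ attains its maximum over $\overline D$ in $D'$. By Alexandrov's theorem and Jensen's lemma [9, Theorem A.2 and Lemma A.3], there is a sequence of points in $D'$ at which $u^\varepsilon$ and $v_\varepsilon$ are twice differentiable, the gradient of $f$ tends to zero, and its Hessian is at most $o(1)$.

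At these points, both Hessians are bounded by $C/\varepsilon$. Thus $z=\mathcal Du^\varepsilon$ and $z'=\mathcal Dv_\varepsilon$ satisfy $|z|_*\le C/\varepsilon$ and $z(s)\le z'(s)-\eta|s_1|^2+o(1)$ for all $s$. It follows that
$$0\le H_1(z)\le H_2(z)\le H_2(z')-c\eta+o(1)\le-c\eta+o(1),$$
which is impossible. Hence the maximum of $f$ is attained in $\overline D\setminus D'$. Since $u-v\le u^\varepsilon-v_\varepsilon$, letting $\eta\to0$ proves the lemma. ∎
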